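# The price of stability of simple symmetric fractional hedonic games is linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** The price of stability of fractional hedonic games on unweighted undirected graphs with $n$ vertices was known to lie between $1+\sqrt6/2\approx2.22$ and $O(n)$. We prove that it is $\Theta(n)$, even on planar graphs. We also prove that the best Nash stable partition is NP-hard to approximate within a factor $n/62$, which is tight up to the constant. For social distance games, we raise the lower bound on the price of stability from $2$ to $n^{1/4-o(1)}$.

## 1. Introduction

Let $G=(V,E)$ be a simple graph. Its vertices are players, and an outcome is a partition of $V$ into *coalitions*. In the **simple symmetric fractional hedonic game** (FHG) [1] and the **social distance game** (SDG) [4], the utility of $v$ in a coalition $C\ni v$ is, respectively,

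$$
\frac{|N(v)\cap C|}{|C|}
\qquad\text{and}\qquad
\frac1{|C|}\sum_{z\in C\setminus\{v\}}\frac1{d_{G[C]}(v,z)},
$$

where $1/\infty=0$. Coalitions need not be connected.

A partition is *Nash stable*, or simply *stable*, if no player gains strictly by moving to another coalition or by going alone. Its *welfare* is the sum of the utilities, and $\mathrm{OPT}$ is the maximum welfare over all partitions. The partition into connected components is always stable. We call $\{V\}$ the *grand coalition*.

The *price of stability* of $G$ is $\mathrm{OPT}$ divided by the maximum welfare of a stable partition. Let $\mathrm{PoS}_F(n)$ and $\mathrm{PoS}_S(n)$ be its maximum, in FHGs and SDGs respectively, over graphs with at most $n$ vertices and at least one edge.

### Previous results

For FHGs, Bilò, Fanelli, Flammini, Monaco and Moscardelli [3] proved a lower bound of $2$ and an upper bound of $O(n)$. They showed that the price of stability is bounded by a constant on triangle-free graphs, and is below $1.03$ on bipartite graphs. They also showed that computing a best stable partition exactly is NP-hard.

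Kaklamanis, Kanellopoulos, Papaioannou and Patouchas [6] improved the general lower bound to $1+\sqrt6/2$. The remaining gap is also recorded in [5, §1.3].

For SDGs, Balliu, Flammini, Melideo and Olivetti [2] proved a lower bound of $6/5$ and an upper bound of $O(n)$. The lower bound was improved to $2$ in [6]. To our knowledge, no superconstant lower bound was known for either game.

### New results

**Theorem 1.** For all $n\ge40$,
$$
\frac n{20}-2<\mathrm{PoS}_F(n)\le\frac{n+2}4 .
$$
An $\Omega(n)$ lower bound also holds for planar graphs, and for graphs that become bipartite when one vertex is deleted.

In particular, the constant bound for triangle-free graphs does not extend to $K_4$-free graphs.

**Theorem 2.** It is NP-complete to decide whether the FHG on a connected graph has a stable partition other than the grand coalition. It is NP-hard to approximate the maximum welfare of a stable partition within a factor $n/62$.

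**Theorem 3.** $\;n^{1/4-o(1)}\le\mathrm{PoS}_S(n)\le O(n/\log n)$.

Theorems 1 and 2 are tight up to constant factors. Theorem 3 shows that the price of stability of SDGs is unbounded, but does not determine its order of growth.

### The idea

We adapt an idea from the price of stability lower bound of Kanellopoulos, Kyropoulou and Voudouris for Schelling games [7]. They pin agents with pendant nodes and show that, in an unwanted equilibrium, opposing no-deviation conditions force two fractions to be equal. They then exclude this tie by choosing coprime denominators.

In our games the denominators are coalition sizes, which the players choose. We arrange that, if two special players are separated, their coalitions must differ in size by exactly one. We then exclude this by parity. One of the two players has low utility in the merged coalition and would join any other coalition, so no other coalition can exist.

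## 2. The parity lemma

We write $u(v)$ for the utility of $v$ in the partition under consideration, and $N[v]=N(v)\cup\{v\}$. The *score* of $v$ in $C$ is $|C|$ times its utility. It is always less than $|C|$. Vertices $x,y$ are *twins* if $N[x]=N[y]$.

**Lemma 4.** In a stable partition of either game:

1. every non-isolated vertex has a neighbour in its coalition;
2. twins belong to the same coalition.

*Proof.* A vertex with no neighbour in its coalition has utility $0$ and gains by joining a neighbour.

Suppose twins $x,y$ are separated, with $u(x)\le u(y)$. Let $y$ have score $\sigma$ in its coalition $D$. By joining $D$, vertex $x$ obtains $(\sigma+1)/(|D|+1)>\sigma/|D|\ge u(x)$, a contradiction. ∎

All our graphs consist of four disjoint sets $A,B,L,I$ and a further graph $H$, subject to the following rules.

- $A\cup B$ is a clique, and $|A|=|B|=r\ge1$.
- Every vertex of $L$ has neighbourhood exactly $A$.
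- Every vertex of $I$ has neighbourhood exactly $A\cup B$.
- All vertices of $A$ have the same neighbours in $H$, and likewise for $B$.

Fix $a\in A$, $b\in B$ and a stable partition. By Lemma 4, $A$ lies in one coalition $C_A$ and $B$ lies in one coalition $C_B$, possibly the same one. Call these the *hub coalitions*, and put $U=C_A\cup C_B$. Lemma 4 also gives $L\subseteq C_A$ and $I\subseteq U$. Hence every non-hub coalition lies inside $H$.

**Lemma 5 (parity lemma).** Suppose that $|U|$ is even, $U\subseteq N[a]$, and $|B|+|I|\ge|U|/2$. For the SDG, suppose also that $r\ge2$ and $U\setminus L\subseteq N[b]$. Then $C_A=C_B$.

*Proof.* Suppose the two coalitions are distinct, with sizes $\alpha=|C_A|$ and $\beta=|C_B|$. Stability of $a$ gives
$$
\frac{\alpha-1}{\alpha}\ge\frac{\beta}{\beta+1},
$$
so $\alpha\ge\beta+1$. Thus $\beta<|U|/2\le|B|+|I|$, and some $v\in I$ lies in $C_A$.

In the FHG, $v$ has utility $r/\alpha$ and would obtain $r/(\beta+1)$ in $C_B$.

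In the SDG, all non-neighbours of $v$ in either coalition are at distance two from it, through $a$ or through $b$. So the two utilities are
$$
\frac12+\frac{r-1}{2\alpha}
\qquad\text{and}\qquad
\frac12+\frac{r-1}{2(\beta+1)} .
$$

In both games, stability of $v$ gives $\alpha\le\beta+1$. Hence $|U|=2\beta+1$ is odd, a contradiction. ∎

## 3. Proof of Theorem 1

Sections 3 and 4 concern FHGs, and we take $A=\{a\}$ and $B=\{b\}$. A coalition with $c$ vertices and $m$ internal edges contributes $2m/c$ to the welfare.

### 3.1 General and planar graphs

**Proposition 6.** Let $q\ge2$ be even. Let $H$ be a disjoint union of copies of $K_q$, with every vertex adjacent to $a$ and $b$. Suppose the total number $n$ of vertices is even, and
$$
|I|+1\ge\frac n2,\qquad |L|+1\ge\frac n{q+1}.
$$
Then the grand coalition is the only stable partition.

*Proof.* The vertices of each copy of $K_q$ are twins. So every non-hub coalition is a union of whole copies, and $|U|$ is even. By Lemma 5, $U$ is a single coalition.

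If there is another coalition $D$, then $|D|\ge q$ and $|U|<n$. Therefore
$$
u(b)=1-\frac{|L|+1}{|U|}<\frac q{q+1}\le\frac{|D|}{|D|+1}.
$$
So $b$ gains by joining $D$, a contradiction. ∎

For any integer $s\ge1$, both columns below satisfy the hypotheses. The lower bound on $\mathrm{OPT}$ comes from making each copy of $K_q$ a coalition.

| | $q=4$ | $q=2$ |
|---|---|---|
| size of $L$ | $8s-1$ | $4s-1$ |
| size of $I$ | $20s-1$ | $6s-1$ |
| copies of $K_q$ | $3s$ | $s$ |
| vertices $n$ | $40s$ | $12s$ |
| edges | $90s-2$ | $21s-2$ |
| welfare of the grand coalition | $<9/2$ | $<7/2$ |
| $\mathrm{OPT}$ | $\ge9s$ | $\ge s$ |
| price of stability | $>n/20$ | $>n/42$ |

For arbitrary $n\ge40$, the column $q=4$ gives $\mathrm{PoS}_F(n)>2\lfloor n/40\rfloor>n/20-2$.

For $q=2$, the graph consists of triangles and copies of $K_4$ glued along the edge $ab$, together with pendant edges. Gluing planar graphs along one edge preserves planarity, so this graph is planar.

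### 3.2 Graphs one vertex away from bipartite

Let $|L|=12s-1$ and $|I|=16s-1$, and let $H$ consist of $s$ disjoint stars $K_{1,3}$. Join $a$ to all of $H$, and join $b$ to the leaves of the stars. There are $n=32s$ vertices and $54s-2$ edges. The graph $G-a$ is bipartite, with $b$ and the star centres on one side.

Consider a stable partition. If $C_A=C_B$, this coalition has at least $28s$ vertices. Otherwise both hub coalitions have at least $12s$ vertices. This is clear for $C_A$, and it is clear for $C_B$ if $I\subseteq C_B$. If instead some $v\in I$ lies in $C_A$, its stability gives $|C_B|\ge|C_A|-1\ge12s$.

A star leaf that is separated from its centre lies in $U$, by Lemma 4. Its utility is then at most $\max\{2/(28s),1/(12s)\}<1/(4s+1)$. If its centre were in a non-hub coalition, which has at most $4s$ vertices, the leaf would gain by joining it. Hence every non-hub coalition is a union of whole stars. So $|U|$ is even, and $U$ is a single coalition by Lemma 5.

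If $U$ contains $j\le s$ stars, then
$$
u(b)=\frac{16s+3j}{28s+4j}\le\frac{19}{32}<\frac35 .
$$
Joining a coalition of $p\ge1$ stars would give $b$ utility $3p/(4p+1)\ge3/5$. Thus only the grand coalition is stable. Its welfare is below $27/8$, while the stars give $\mathrm{OPT}\ge3s/2$. The price of stability exceeds $n/72$.

### 3.3 The upper bound

We show that the partition into components is within a factor $(n+2)/4$ of $\mathrm{OPT}$. Splitting a coalition into its connected components lowers no utility. So $\mathrm{OPT}$ is additive over the components of $G$, and we may assume that $G$ is connected, with $n\ge2$ vertices and $m\ge n-1$ edges.

Let an optimal partition have $k$ coalitions, with sizes $c_i$ and internal edge counts $m_i$. Connectivity gives $m\ge\sum_i m_i+k-1$.

We have $2m_i/c_i\le(m_i+1)/2$. This is immediate for $c_i\ge4$, and follows from $m_i\le\binom{c_i}2$ for $c_i\le3$. Summing gives $\mathrm{OPT}\le(m+1)/2$, and so
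$$
\frac{\mathrm{OPT}}{2m/n}\le\frac n4\Bigl(1+\frac1{n-1}\Bigr)\le\frac{n+2}4 .
$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Call a matching *good* if it is maximal and none of its edges lies in a triangle.

**Lemma 7.** It is NP-hard to decide whether a connected graph $F$ with $f$ vertices and at most $2f$ edges has a good matching.

*Proof.* Take a CNF formula with nonempty clauses. We may assume that its variable–clause incidence graph is connected: add a fresh variable $y$ and a clause $y\vee x$ for every old variable $x$. Build $F$ as follows.

- For each variable $x$, take a path $x,m_x,\bar x$.
- For each clause with $k$ literals, take a path $c_1,g_1,c_2,\dots,g_{k-1},c_k$.
- If the $j$th literal of that clause is $\lambda$, add new vertices $z,z'$, the triangle $c_j\lambda z$, and the pendant edge $zz'$.

The graph is connected. With $p$ variables and $t$ literal occurrences, it has at least $3p+3t$ vertices and at most $2p+6t$ edges. The edges lying in no triangle are exactly the path edges and the edges $zz'$.

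A good matching covers at most one of $x,\bar x$. In each clause it misses some $c_j$, because there are fewer vertices $g_i$ than vertices $c_i$. By maximality, it covers the literal adjacent to this $c_j$. So any assignment that makes the covered literals true satisfies the formula.

Conversely, take a satisfying assignment. Match each $m_x$ to its true literal and each $z$ to $z'$. In each clause, omit one $c_j$ whose literal is true, and match the rest of the path perfectly. The uncovered vertices are independent, so this matching is good. ∎

Given $F$, form $H$ by replacing each vertex with a *pair* of adjacent twins and each edge with all four edges between the two pairs. Join $a$ and $b$ to all of $H$, and set $|L|=2f-1$ and $|I|=8f-1$.

The resulting graph $G$ has $n=12f$ vertices. Since $H$ has at most $9f$ edges, $G$ has fewer than $31f$ edges. So the grand coalition has welfare below $31/6$.

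**If $F$ has a good matching, some stable partition has welfare at least $n/12$.** Take the coalition $\{a,b\}\cup L\cup I$, of size $10f$. Add a coalition of size four for each matching edge, and one of size two for each unmatched vertex of $F$. We check every player.

- Both $a$ and $b$ have utility at least $4/5$, and obtain at most $4/5$ by moving.
- Vertices of $L\cup I$ have no neighbours in other coalitions.
- A vertex of a matched pair has utility $3/4$. Joining an unmatched pair gives at most $2/3$. Joining another coalition of size four gives at most $2/5$, because matching edges lie in no triangle.
- A vertex of an unmatched pair has utility $1/2$. It has no neighbour in another unmatched pair, and obtains at most $2/5$ by joining a coalition of size four.
- Any vertex of $H$ obtains $2/(10f+1)<1/2$ by joining the hub coalition.

So the partition is stable, and $H$ contributes at least $f=n/12$ to its welfare.

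**If a partition other than the grand coalition is stable, $F$ has a good matching.** Pairs are not split, so $|U|$ is even. By Lemma 5, $U$ is a single coalition. Thus
$$
u(b)=1-\frac{2f}{|U|}\le\frac56<\frac67 .
$$
Stability of $b$ now implies that every other coalition consists of one or two pairs.

A vertex of $H$ in $U$ has utility at most $(2f+1)/(10f)<2/5$. It therefore cannot be adjacent to a pair outside $U$. Since $H$ is connected and $U\ne V$, no vertex of $H$ lies in $U$.

In a coalition of two non-adjacent pairs, a vertex has utility $1/4$ and obtains at least $2/5$ by joining a neighbouring pair. Hence the coalitions of size four correspond to edges of $F$, and these form a matching.

Two unmatched pairs cannot be adjacent, since $2/3>1/2$. No matching edge lies in a triangle, since a vertex of the third pair has utility at most $3/4$ and could obtain $4/5$. So the matching is good.

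Stability can be checked in polynomial time, so the decision problem is NP-complete. The maximum stable welfare is at least $n/12$ in yes-instances and below $31/6$ in no-instances. The ratio exceeds $n/62$. ∎

The matching upper bound is the polynomial-time $(n+2)/4$-approximation of Section 3.3.

## 5. Proof of Theorem 3

This section concerns SDGs. Write $h_t=\sum_{i=1}^t1/i$, with $h_0=0$.

For the upper bound we may again assume that $G$ is connected. The $i$th nearest other vertex to any vertex is at distance at most $i$. So the grand coalition has welfare at least $h_{n-1}$, while $\mathrm{OPT}\le n$.

For the lower bound, we attach a long path to the gadget of Section 2 through a chain of shrinking cliques. We show that some coalition meeting the path must be large. We then show that this forces all coalitions meeting the path to be large.

### 5.1 Construction

Fix $\gamma\in(3/2,2)$. Choose an integer $J\ge2$ such that
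$$
2\Bigl(\frac J{J+4}\Bigr)^{2\gamma}>\frac1{\gamma-1}. \tag{1}
$$
Put $\omega_i=i^{-\gamma}$ for $i>J$, and then $\omega_i=10\sum_{m>i}\omega_m$ for $i=J,J-1,\dots,1$. This sequence is decreasing and summable.

Let $k$ be large. All asymptotics are for $k\to\infty$ with $\gamma$ and $J$ fixed. Define
$$
Q=k^\gamma\ln k,\qquad
w_i=2\lceil Q\omega_i/2\rceil\quad(1\le i\le k),\qquad
R_j=\sum_{i=j+1}^k w_i,
$$
$$
M=2\lceil R_0\ln^2k\rceil,\qquad
\delta=\frac{\ln^3k}{k},\qquad
T=\Bigl\lfloor\frac1{16\delta^2}\Bigr\rfloor .
$$
The $w_i$ are even and non-increasing. Since $Q\omega_i\ge\ln k$ for $i\le k$, we have $w_i=(1+o(1))Q\omega_i$ uniformly in $i$. Consequently $R_0=\Theta(Q)$, and
$$
\frac{w_{j+1}}{R_j+1}\to\frac{10}{11}\qquad(0\le j<J), \tag{2}
$$
$$
R_j\le(1+o(1))\frac{Qj^{1-\gamma}}{\gamma-1}\qquad(\text{uniformly for }J\le j\le k). \tag{3}
$$

Take $|A|=|B|=|L|=M$ and $|I|=2M$. The graph $H$ consists of cliques $X_1,\dots,X_k$, with $|X_i|=w_i$, and a path $P=p_1\dots p_T$. Add all edges between consecutive sets in the list
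$$
A\cup B,\quad X_1,\quad X_2,\quad\dots,\quad X_k,\quad\{p_1\}.
$$

Fix a stable partition. Each $X_i$ consists of twins, so it lies in one coalition.

### 5.2 A large coalition meets the path

**Lemma 8.** Some coalition of size at least $k/2$ meets $P$.

*Proof.* Suppose not. Hub coalitions have size at least $M$, so they avoid $P$. A non-hub coalition either has size below $k/2$ or is a union of cliques $X_i$. In both cases its size is at most $R_0$.

**Step 1: the cliques in $U$ form an initial segment.** Suppose $i\ge2$, $X_i\subseteq U$ and $X_{i-1}\not\subseteq U$. Within its coalition, a vertex of $X_i$ can reach only vertices of $X_i\cup\dots\cup X_k$. So its utility is at most $w_i(1+h_k)/M$. Joining the coalition of $X_{i-1}$ gives it at least $w_i/(R_0+1)$. This is larger, by the choice of $M$, a contradiction.

Hence the cliques in $U$ are exactly $X_1,\dots,X_j$ for some $0\le j\le k$. Every non-hub coalition then has size at most $\max\{R_j,k/2\}$. Let $x=b$ if $j=0$, and let $x\in X_j$ otherwise.

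**Step 2: the utility of $x$.** We claim that
$$
u(x)\le\frac9{10},\qquad\text{and}\qquad u(x)\le\frac{1+o(1)}j\ \text{ if }j\ge2. \tag{4}
$$

If $j\le1$, then $|U|$ is $5M$ or $5M+w_1$, which is even and at most $6M$. All hypotheses of Lemma 5 hold, so $U$ is a single coalition.

- If $j=0$, then $x$ is at distance two from $L$, so $u(x)\le1-\frac{M/2}{5M}=\frac9{10}$.
- If $j=1$, then $x$ is at distance two from $L\cup I$, so $u(x)\le1-\frac{3M/2}{6M}=\frac34$.

Now let $j\ge2$. Vertices of $A\cup B\cup L\cup I$ are at distance at least $j$ from $x$, so together they contribute at most $1/j$ to $u(x)$. The cliques contribute to the score of $x$ at most
$$
\sum_{i=1}^j\frac{w_i}{\max\{1,j-i\}}
\le2\sum_{i=1}^j\frac{w_i}{j-i+1}
\le\frac{2R_0h_j}{j}.
$$
The last step is Chebyshev's sum inequality for oppositely ordered sequences. The coalition has size at least $M$, and $R_0h_k/M\to0$. This proves (4).

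**Step 3: no value of $j$ is possible.** Put $X_{k+1}=\{p_1\}$ and $w_{k+1}=1$. Let $D$ be the coalition containing $X_{j+1}$, which is a non-hub coalition. Stability of $x$ gives
$$
\frac{w_{j+1}}{|D|+1}\le u(x). \tag{5}
$$

*Case $j<J$.* Here $|D|\le R_j$. Since $10/11>9/10$, inequality (5) contradicts (2) and (4).

*Case $j\ge k-3$.* By (4) and (5), $|D|+1\ge(1-o(1))\,k\,w_{j+1}$. This contradicts $|D|\le\max\{3w_{j+1},k/2\}$.

*Case $J\le j\le k-4$.* Put $w=w_{j+1}$ and $w'=w_{j+4}\le w$. Let $t\in\{1,2,3,4\}$ be largest such that $X_{j+1},\dots,X_{j+t}\subseteq D$. By joining $D$, vertex $x$ would obtain score at least $w'h_t$. Therefore
$$
|D|+1\ge\frac{w'h_t}{u(x)}. \tag{6}
$$

If $t=4$, put $D'=\varnothing$. If $t\le3$, let $D'\neq D$ be the coalition containing $X_{j+t+1}$. In the latter case $X_{j+1}\cup\dots\cup X_{j+t}$ is a component of $G[D]$. A vertex $y\in X_{j+t}$ thus has score $\sigma\le w(1+h_{t-1})-1$, and its stability gives
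$$
\frac{w'}{|D'|+1}\le\frac{\sigma}{|D|}\le\frac{\sigma+1}{|D|+1}\le\frac{w(1+h_{t-1})}{|D|+1}. \tag{7}
$$

For $t=1,2,3$, the quantity $h_t\bigl(1+\frac1{1+h_{t-1}}\bigr)$ equals $2$, $\frac94$ and $\frac{77}{30}$, respectively. Also $h_4>2$. So (6), together with (7) when $t\le3$, gives
$$
|D|+|D'|+2\ \ge\ \frac{2w'^2}{w\,u(x)}\ \ge\ (2-o(1))\Bigl(\frac J{J+4}\Bigr)^{2\gamma}Qj^{1-\gamma}.
$$

On the other hand, $D\cup D'$ contains at most $R_j$ clique vertices and at most $k$ path vertices. Since $Qj^{1-\gamma}\ge k\ln k$, inequality (3) gives
$$
|D|+|D'|+2\le(1+o(1))\frac{Qj^{1-\gamma}}{\gamma-1}.
$$
These two bounds contradict (1). ∎

### 5.3 Every path vertex has low utility

Let $v\in P$ lie in a coalition $C$. Every vertex within distance $k/2$ of $v$ in $G$ lies in $P$ or in some $X_i$ with $i>k/2$. These cliques have size $O(\ln k)$. So there are $O(\ln k)$ vertices at each distance $d\le k/2$ from $v$. Distances in $G[C]$ are at least those in $G$, and hence
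$$
u(v)\le\frac2k+\frac{O(\ln^2k)}{|C|}. \tag{8}
$$

**Lemma 9.** Every coalition meeting $P$ has size at least $1/(2\delta)-1$.

*Proof.* A *run* is a maximal subpath of $P$ contained in one coalition. By Lemma 8, some run lies in a coalition of size at least $k/2$. By (8), all its vertices have utility at most $\delta$.

Walk away from this run in either direction. Suppose the last vertex of the current run has utility $\mu\le2\delta$. Let the next run have $t$ vertices and lie in a coalition of size $s$. Stability gives
$$
\frac{h_t}{s+1}\le\mu .
$$
In particular $s+1\ge1/\mu\ge1/(2\delta)$, as required for this run.

If the new run contains $p_1$, the walk ends. Otherwise the run is a connected component of its coalition, and its last vertex has utility
$$
\mu'=\frac{h_t-1/t}{s}\le\mu+\frac{\mu-1/t}{s}.
$$
If $t\mu\le1$, then $\mu'\le\mu$. If $t\mu>1$, then $1/s\le2/(s+1)\le2\mu$ gives
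$$
\mu'\le\mu+2\mu^2\le\mu+2\mu^3t\le\mu+16\delta^3t .
$$
The total increase along the walk is therefore at most $16\delta^3T\le\delta$. So the hypothesis $\mu\le2\delta$ holds at every step, and the size bound holds for every run. ∎

By Lemma 9 and (8), the path vertices contribute $O(T\delta\ln^2k)=O(k)$ to the welfare. There are $5M+R_0=O(k^\gamma\ln^3k)$ other vertices, each with utility below $1$. So every stable partition has welfare $O(k^\gamma\ln^3k)$.

Pairing consecutive path vertices gives $\mathrm{OPT}\ge\lfloor T/2\rfloor=\Omega(k^2/\ln^6k)$. For large $k$ the graph has at most $k^2$ vertices. Taking $k=\lfloor\sqrt n\rfloor$, we obtain
$$
\mathrm{PoS}_S(n)=\Omega\!\left(\frac{n^{1-\gamma/2}}{\ln^9n}\right).
$$
Since $\gamma$ can be taken arbitrarily close to $3/2$, Theorem 3 follows. ∎
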